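# From powerlessness to absolute power under every anonymous voting rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel, Procaccia and Rácz studied the probability that $c\sqrt n$ out of $n$ voters can control an election. They showed that its limit is $C^1$ in $c$, for generalized scoring rules, i.i.d. votes and a fixed number $m$ of candidates. We prove a non-asymptotic smoothness theorem for every anonymous rule and every $m$, allowing non-identical and conditionally independent votes. For uniform votes it is sharp up to absolute constants: the largest possible gain in success probability from the $k$-th manipulator is of order $\min\{1,\ m!/k+\sqrt{m!\log(m!)/n}\}$. For a fixed coalition and a rule based on pairwise and positional tallies, the bound becomes polynomial in $m$. For generalized scoring rules, the limit curves are entire functions, and we determine the rate of convergence.

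## 1. Introduction

### Setting

There are $m\ge2$ candidates and $D=m!$ rankings. Put $d=D-1$. The votes are $X_1,\dots,X_n$, and $H_j=\sum_{t\le j}e_{X_t}\in\mathbb Z^D$ is the histogram of the first $j$ votes. A rule $f$ is *anonymous* if the winner depends only on $H_n$. Let $W_a$ be the set of $n$-vote histograms electing $a$. *Impartial culture* (IC) means independent uniform votes.

With $\min\emptyset=\infty$, define:

- $M_a$: the least number of votes that must be changed to elect $a$.
- $\overline M$: the least number of votes that must be changed to change the winner.
- $T_a$: the least $k$ such that the last $k$ voters can elect $a$.
- $\overline T$: the least $k$ such that the last $k$ voters can change the winner.
- $\underline M=\max_aM_a$ and $\underline T=\max_aT_a$.

The quantities $\overline q_n(c),\underline q_n(c),\overline r_n(c),\underline r_n(c)$ of [MPR] are $\mathbb P(\tau\le c\sqrt n)$ for $\tau=\overline M,\underline M,\overline T,\underline T$. As in [MPR, §3.3.1], the coalition in $\underline q_n$ may depend on the candidate.

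A *generalized scoring rule* (GSR) is specified by nonzero vectors $u_1,\dots,u_\ell\in\mathbb R^D$. Its winner depends only on the signs of the numbers $u_l\cdot H_n$. The points of $\mathbb R^D$ with a given sign vector form a *cell*.

### Previous results

Procaccia and Rosenschein [PR] and Xia and Conitzer [XC] identified $\sqrt n$ as the critical coalition size. Pritchard and Wilson [PW] found limit laws for positional rules under IC.

The main theorem of [MPR] (Theorem 1.2 of the arXiv version) assumes a fixed GSR, i.i.d. votes of full support, and winning probabilities bounded away from zero. It states that the four probabilities above converge, and that their limits are $O(c)$, lie in $(0,1)$, and are $C^1$ with bounded derivative.

The strongest subsequent result I know is due to Xia [X]. For fixed $m$ and independent, non-identical votes, he bounds the probability that $k$ voters can influence a GSR by $O(\min\{k/\sqrt n,1\})$, with matching lower bounds for common rules. These estimates determine cumulative probabilities up to constant factors, so they do not exclude jumps. Durand [Du] studies a different transition, in which the coalition size is unrestricted and the vote distribution varies.

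I know of no earlier smoothness theorem for arbitrary anonymous rules, and none with sharp or polynomial dependence on $m$ for the classes below.

### New results

Call the votes **$(N,\delta)$-noisy** if there are a set $J$ of $N$ voters and a $\sigma$-field $\mathcal F$ such that:

- the votes outside $J$ are $\mathcal F$-measurable;
- given $\mathcal F$, the votes in $J$ are independent, and each takes every value with probability at least $\delta$.

In statements about $T_a,\overline T,\underline T$ at size $k$, we require $J\subseteq\{1,\dots,n-k\}$. For independent votes with all probabilities at least $\delta$, we may therefore take $N=n$ for the $M$-variables and $N=n-k$ for the $T$-variables.

**Theorem 1 (all anonymous rules).** Let $f$ be anonymous and the votes $(N,\delta)$-noisy. For $1\le k\le n$ and $\tau\in\{M_a,\overline M,T_a,\overline T\}$,
$$
\mathbb P(\tau=k)\le\frac{m!-1}{k}\,\mathbb P(\tau\le k)+6\sqrt{\frac{\log m!}{\delta(N+1)}} .
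$$

A union bound over candidates gives $\mathbb P(\tau=k)\le m\big(d/k+6\sqrt{\log D/(\delta(N+1))}\big)$ for $\tau=\underline M,\underline T$.

Fix $m$ and $\delta$, and take independent votes and any sequence of anonymous rules. Summing over $k$ gives, for $0<c<c'$,
$$
\limsup_n\mathbb P(c\sqrt n<\tau\le c'\sqrt n)\le d\log\frac{c'}c+6\sqrt{\frac{\log D}{\delta}}\,(c'-c),
$$
with an extra factor $m$ for $\underline M,\underline T$. Thus **every subsequential limit curve is locally Lipschitz on $(0,\infty)$**. The restriction to GSRs in [MPR] was motivated by an anonymous rule whose curve jumps at $c=0$. Theorem 1 shows that no jump can occur anywhere else. Section 7 shows that anonymity cannot be dropped, and that "Lipschitz" cannot be replaced by $C^1$.

**Theorem 2 (sharpness).** Under IC, for $m\ge3$, $1\le k\le n/2$ and each $\tau\in\{M_a,\overline M,T_a,\overline T\}$,
$$
\max_{f\text{ anonymous}}\mathbb P(\tau=k)\asymp\min\Big\{1,\ \frac{m!}k+\sqrt{\frac{m!\log m!}{n}}\Big\},
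$$
with absolute implied constants.

I do not claim that the extra factor $m$ for $\underline M,\underline T$ is sharp.

Hardness results for unweighted manipulation require a growing number of candidates, so the dependence on $m$ matters. Call $f$ a **tally rule** if it is an arbitrary function of the following counts: how many voters prefer $a$ to $b$, and how many put $a$ in position $l$. With fixed tie-breaking, this includes all positional rules, Bucklin, plurality with runoff, Copeland, maximin, Kemeny, ranked pairs, Schulze, Nanson and Baldwin.

**Theorem 3 (polynomially many candidates).** Let $m\ge3$, let $f$ be a tally rule, and let the votes be $(N,\theta/m!)$-noisy. For $1\le k\le n$ and $\tau\in\{T_a,\overline T\}$,
$$
\mathbb P(\tau=k)\le C\Big(\frac{m^2\log m}k+\sqrt{\frac{m^7\log m}{\theta N}}\Big),
$$
where $C$ is absolute. For $\underline T$, multiply by $m$. The first term is optimal up to the logarithm: for every vote distribution, some tally rule has
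$$\mathbb P(\tau=k)\ge \frac{(m-1)^2}{e\,(k+(m-1)^2)}.$$

Under IC we have $\theta=1$. So for $k\asymp\sqrt n$ there are no jumps even when $m=n^{1/7-\varepsilon}$, or $m=n^{1/9-\varepsilon}$ for $\underline T$.

Finally, we strengthen the conclusion of [MPR] under its own hypotheses.

**Theorem 4 (GSRs).** Fix a GSR and an i.i.d. vote distribution $p$ of full support, with $\liminf_n\mathbb P(f=a)>0$ for every $a$. There are an integer $Q\ge1$ and a constant $C$ with the following property. For each residue class modulo $Q$ and each $\tau\in\{\overline M,\underline M,\overline T,\underline T\}$, there is an **entire** function $G$ such that
$$
\sup_{c\ge0}\big|\mathbb P(\tau\le c\sqrt n)-G(c)\big|\le C/\sqrt n
$$
for all $n$ in that class. This rate is optimal. Moreover $G(0)=0$, $G(c)\to1$ as $c\to+\infty$, and
$$0<c\,G'(c)\le\sqrt{d/\pi}\qquad(c>0).$$
One may take $Q=1$ if every cell meeting the probability simplex lies in the closure of an open cell with the same winner.

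Residue classes are needed in general. Section 7 gives a GSR with different limits along odd and even $n$. The existence statement in [MPR, Theorem 1.2(1)] therefore needs a hypothesis on tie-breaking, such as the one above.

## 2. A reverse isoperimetric inequality on the lattice

For a compact set $A$ and a convex body $K$ in $\mathbb R^d$, the logarithmic derivative of $r\mapsto\mathrm{vol}(A+rK)$ is at most $d/r$. This circle of ideas goes back to Kneser and Stachó [St]; see Jog [J] and Nayar [N] for the statement and for Gaussian versions. We prove a discrete analogue for arbitrary measures. The proof uses lexicographically least representations, as in [NR], and the exchange argument of [ES, A+].

Let $V\subset\mathbb Z^L$ be finite. Let $r(V)$ be the largest size of a subset of $V$ whose subset sums are all distinct. For a probability measure $\mu$ on $\mathbb Z^L$, put
$$
\gamma(x)=\max_{v\in V}\big(\mu(x)-\mu(x+v)\big)_+,\qquad \Gamma_V(\mu)=\sum_x\gamma(x).
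$$
The functional $\Gamma_V$ is at most $1$, convex in $\mu$, and invariant under translations of $\mu$. For a random vector $S$, write $\Gamma_V(S)$ for its value on the law of $S$.

For $A\subseteq\mathbb Z^L$, let $\rho_A(x)$ be the least number of steps from $V$, with repetitions allowed, that take $x$ into $A$.

**Lemma 5.** For all $A$, $\mu$ and $k\ge1$, with $U=\{1\le\rho_A\le k\}$,
$$
\mu(\rho_A=k)\le\frac{r(V)}k\,\mu(U)+\sum_{x\in U}\gamma(x).
$$

*Proof.* Order $\mathbb Z^V$ first by coordinate sum and then lexicographically. This order is translation invariant and well-orders $\mathbb Z_{\ge0}^V$. A *plan* for $x$ is a vector $y\in\mathbb Z_{\ge0}^V$ with $x+\sum_v y_vv\in A$. When $\rho_A(x)<\infty$, let $y(x)$ be the least plan. Its coordinate sum is $\rho_A(x)$. Least plans have two properties.

*(i) The support of $y(x)$ has size at most $r=r(V)$.* Otherwise two distinct subsets $I,I'$ of the support have the same sum. Then both vectors $y(x)\pm(\mathbf 1_I-\mathbf 1_{I'})$ are plans, and one of them is smaller than $y(x)$.

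*(ii) If $y_v(x)\ge1$, then $y(x+v)=y(x)-e_v$.* The right side is a plan for $x+v$. If there were a smaller one, adding $e_v$ to it would give a plan for $x$ smaller than $y(x)$.

Let $\Lambda_j=\{\rho_A=j\}$. For $j\ge1$ consider
$$
\Sigma_j=\sum_{x\in\Lambda_j}\ \sum_{v:\,y_v(x)\ge1}(y_v(x)-1)\,\mu(x+v).
$$
The map $(x,v)\mapsto(x+v,v)$ is injective. Hence, by (ii),
$$
\Sigma_j\le\sum_{x'\in\Lambda_{j-1}}\sum_vy_v(x')\mu(x')=(j-1)\mu(\Lambda_{j-1}).
$$
By (i), for each $x\in\Lambda_j$ the weights $y_v(x)-1$ in $\Sigma_j$ add up to a number between $j-r$ and $j$. Also $\mu(x+v)\ge\mu(x)-\gamma(x)$. So
$$\Sigma_j\ge(j-r)\mu(\Lambda_j)-j\sum_{x\in\Lambda_j}\gamma(x).$$
Combining the two bounds,
$$
j\mu(\Lambda_j)-(j-1)\mu(\Lambda_{j-1})\le r\mu(\Lambda_j)+j\sum_{x\in\Lambda_j}\gamma(x).
$$
Sum over $j=1,\dots,k$ and divide by $k$. ∎

**Proposition 6.** Let $1\le k\le n$.

(a) Let $f$ be anonymous and $V=\{e_j-e_i\}_{i,j}$. Then $r(V)\le d$. For any vote distribution and $\tau\in\{M_a,\overline M\}$,
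$$\mathbb P(\tau=k)\le\tfrac dk\,\mathbb P(\tau\le k)+\Gamma_V(H_n).$$

(b) Let $s$ map rankings to $\mathbb Z^L$. Put $S_j=\sum_{t\le j}s(X_t)$ and $V=\{s(j)-s(i)\}_{i,j}$. Suppose that $f$ depends only on $S_n$ and that the last $k$ votes are deterministic. For $\tau\in\{T_a,\overline T\}$,
$$\mathbb P(\tau=k)\le\tfrac{r(V)}k\,\mathbb P(\tau\le k)+\Gamma_V(S_{n-k}).$$

*Proof.* (a) View the vectors of $V$ as edges of a multigraph on $D$ vertices. Any $D$ of them contain a cycle, which gives a vanishing signed sum. So $r(V)\le d$.

The least number of vote changes between histograms $h,h'$ is $\|h-h'\|_1/2$, and so is the least number of $V$-steps. Hence $M_a=\rho_{W_a}(H_n)$, and Lemma 5 applies with $\mu$ the law of $H_n$.

For $\overline M$, apply the lemma to $A_b=\bigcup_{a\ne b}W_a$ and sum over $b$. At a histogram $h$, the distance $\rho_{A_b}(h)$ equals $\overline M$ if $b=f(h)$, and is zero otherwise. So the sets $\{1\le\rho_{A_b}\le k\}$ are disjoint on the support of $\mu$. Since $\gamma$ vanishes off that support, the error terms add up to at most $\Gamma_V(H_n)$.

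(b) Let $i=X_{n-k+1}$. Use the steps $V_i=\{s(j)-s(i)\}_j\subseteq V$, and let $\mu$ be the law of $x=S_{n-k}+k\,s(i)$.

For both $l=k$ and $l=k-1$, the points within $l$ steps of $x$ are exactly the values of $S_n$ that the last $l$ voters can produce. Let $A$ be the set of possible values of $S_n$ that elect $a$. For these two values of $l$, we get $T_a\le l$ if and only if $\rho_A(x)\le l$. Lemma 5 gives the claim for $T_a$.

Next, $\overline T\le l$ means that the last $l$ voters can produce two different winners. For $l\in\{k-1,k\}$, this is equivalent to $\rho_{A_b}(x)\le l$, where $b=f(x)$ and $A_b$ is the set of possible values of $S_n$ not electing $b$. Sum over $b$ as in (a). ∎

## 3. Proof of Theorem 1

Let $V=\{e_j-e_i\}$. First let $H$ be the histogram of $R$ independent uniform votes, with law $\mu$, and put $\lambda=R/D$. We claim that
$$
\Gamma_V(H)\le6\sqrt{\frac{\log D}{\lambda+1}}\le6\sqrt{\frac{D\log D}{R+1}}.\tag{1}
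$$
Since $\Gamma_V\le1$, we may assume $\lambda+1\ge\log D$. For $i\ne j$ we have $\mu(h+e_j-e_i)/\mu(h)=h_i/(h_j+1)$. Writing $H(i)$ for the coordinates of $H$, and using $\max_iH(i)\ge\lambda$, we get
$$
\Gamma_V(H)\le\mathbb E\Big[1-\frac{\min_iH(i)}{\max_iH(i)+1}\Big]\le\frac{1+\mathbb E[\max_iH(i)-\min_iH(i)]}{\lambda+1}.
$$
For $|t|\le1$,
$$\mathbb Ee^{t(H(i)-\lambda)}\le e^{\lambda(e^t-1-t)}\le e^{\lambda t^2}.$$
Jensen's inequality then gives $\mathbb E\max_i\pm(H(i)-\lambda)\le t^{-1}\log D+\lambda t$ for $0<t\le1$. With $t=\sqrt{\log D/(\lambda+1)}$, the expected range is at most $4\sqrt{(\lambda+1)\log D}$. This proves (1).

Now condition on $\mathcal F$. Each vote in $J$ can be generated by choosing a uniform ranking with probability $D\delta$, and using a residual distribution otherwise. So the conditional law of $H_n$ (or of $H_{n-k}$, for the $T$-variables) is a mixture of translates of uniform multinomial laws with $R\sim\mathrm{Bin}(N,D\delta)$ trials.

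We have $\mathbb E(R+1)^{-1}\le(D\delta(N+1))^{-1}$. By convexity, (1) and Jensen's inequality, the conditional law satisfies
$$\Gamma_V\le6\sqrt{\log D/(\delta(N+1))}.$$
Apply Proposition 6 conditionally, with $s(i)=e_i$ in part (b), and average over $\mathcal F$. ∎

**Remark (incentives).** Suppose every manipulator must prefer the new winner to the old one, as in [PW, X]. For each pair $a\ne b$, apply Lemma 5 to $W_b$, allowing only the steps $e_j-e_i$ for which ranking $i$ prefers $b$ to $a$. It follows that the least size of such a coalition equals $k$ with probability at most $m(m-1)\big(d/k+6\sqrt{\log D/(\delta(N+1))}\big)$.

## 4. Proof of Theorem 2

The upper bound is Theorem 1 with $\delta=1/D$ and $N\ge n/2$.

For the lower bound we choose a set $A$ of histograms. The rule elects $a$ on $A$ and a fixed other candidate elsewhere. Then $M_a=k$ implies $\overline M=k$, and $T_a=k$ implies $\overline T=k$. So it suffices to treat $M_a$ and $T_a$. Note that $D\ge6$.

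### 4.1. The term $\sqrt{D\log D/n}$

Let $N=n$ for $M_a$, and $N=n-k$ for $T_a$. Let $B\sim\mathrm{Bin}(N,1/D)$ and $\lambda=N/D$. Let $t$ be the largest integer with $u:=\mathbb P(B\ge t)\ge1/D$, and put $\eta=\mathbb P(B=t)/u$. We first show that
$$\eta\gtrsim\min\{1,\sqrt{\log D/\lambda}\}.\tag{2}$$

Assume $\eta\le1/2$. By log-concavity, the hazard rate $\mathbb P(B=j)/\mathbb P(B\ge j)$ is nondecreasing in $j$, and
$$1-\eta\le\frac{\mathbb P(B=t+1)}{\mathbb P(B=t)}=\frac{N-t}{(t+1)(D-1)}.$$
If $t\ge\lambda$, the right side is at most $\lambda/(t+1)$, so $t+1\le\lambda(1+2\eta)$. Whether or not $t\ge\lambda$, we therefore have $t+1-\lfloor\lambda\rfloor\le2\eta\lambda+2$.

The binomial median bound $\mathbb P(B\ge\lfloor\lambda\rfloor)\ge1/2$ [KB] gives $t\ge\lfloor\lambda\rfloor$, and
$$
1/D>\mathbb P(B\ge t+1)\ge\tfrac12(1-\eta)^{2\eta\lambda+2}\ge\tfrac12e^{-4\eta^2\lambda-4\eta}.
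$$
Hence $4\eta^2\lambda+4\eta\ge\frac12\log D$, which proves (2).

Choose a set $I$ of $\lceil1/(4u)\rceil\le D/2$ rankings, and write $H=H_N$. For $i\neq j$, the probability $\mathbb P(H(j)\ge t\mid H(i)=x)$ is nonincreasing in $x$. So
$$\mathbb P(H(j)\ge t\mid H(i)=t)\le \mathbb P(H(j)\ge t\mid H(i)\le t)\le2u.$$
Counting only outcomes in which the maximum over $I$ is attained once,
$$
\mathbb P\big(\max_{i\in I}H(i)=t\big)\ge|I|\,\eta u\,\big(1-2u(|I|-1)\big)\ge\eta/8.
$$
Take $A=\{h:\max_{i\in I}h_i\ge t+k\}$.

If $\max_{i\in I}H_{n-k}(i)=t$ and $X_{n-k+1}\notin I$, then $T_a=k$. So $\mathbb P(T_a=k)\ge\eta/16$.

For $M_a$, note that $D\,\mathbb P(B>n/2)$ is the probability that some ranking has a strict majority, which is less than $1$. Thus $t\le n/2$, and $t+k\le n$. So $\max_{i\in I}H_n(i)=t$ implies $M_a=k$.

In both cases, (2) gives $\mathbb P(\tau=k)\gtrsim\min\{1,\sqrt{D\log D/n}\}$.

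### 4.2. The term $D/k$

We use a standard random covering. Fix a profile, and let $R_j$ be the set of points reachable with budget $j$. Suppose $|R_k|\le b$. Put each point into $A$ independently with probability $1/b$. Considering the case $|A\cap R_k|=1$ gives
$$
\mathbb P_A\big(A\cap R_{k-1}=\emptyset,\ A\cap R_k\neq\emptyset\big)\ge\frac{|R_k\setminus R_{k-1}|}b\Big(1-\frac1b\Big)^{b-1}\ge\frac{|R_k\setminus R_{k-1}|}{eb}.\tag{3}
$$
If $b$ does not depend on the profile, we can average over profiles and then fix a good $A$.

For $T_a$ we always have $|R_j|=\binom{j+d}d$. So (3) gives a rule with $\mathbb P(T_a=k)\ge d/(e(k+d))$. With §4.1, this proves the theorem for $T_a$.

For $M_a$, §4.1 already suffices unless both
$$n\ge200D\log D\qquad\text{and}\qquad k\le\sqrt{nD/\log D}.$$
Assume these. Then $k\le n/(\sqrt{200}\log D)$, and so
$$t_0:=(1+3k/D)\log(2D)\le \Big(\frac2{200}+\frac6{\sqrt{200}}\Big)\frac nD\le\frac n{2D}.$$
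By Chernoff's bound, $\min_iH_n(i)\ge t_0$ with probability at least $1-De^{-n/(8D)}\ge1/2$.

Let $\mathcal S_j=\{y\in\mathbb Z^D:\sum_iy_i=0,\ \|y\|_1=2j\}$ and $b=\sum_{j\le k}|\mathcal S_j|$. Counting by the number $l$ of positive coordinates gives, for $j\ge1$,
$$
|\mathcal S_j|=\sum_{l=1}^{D-1}\binom Dl\binom{j-1}{l-1}\binom{j+D-l-1}{D-l-1}.
$$
For $j\ge2$ and $l\le j$, the ratio of the $l$-th term at $j-1$ to the $l$-th term at $j$ is
$$
\frac{j-l}{j-1}\cdot\frac j{j+D-l-1}\le\frac j{j+l-1}\cdot\frac j{j+D-l-1}\le\frac j{j+d-1}.
$$
Also $|\mathcal S_0|/|\mathcal S_1|\le1/d$. Therefore $|\mathcal S_j|/\binom{j+d-1}{d-1}$ is nondecreasing in $j$. Summing over $j\le k$ gives $|\mathcal S_k|/b\ge d/(k+d)$.

It remains to check that many points of $\mathcal S_k$ give valid histograms. By the symmetry $y\mapsto-y$, at least half of $\mathcal S_k$ has at most $D/2$ positive coordinates. Take such a $y$ uniformly and condition on its positive part. Its negative part is then a uniform weak composition of $k$ into $w+1$ parts, where $w\ge D/2-1\ge D/3$. A given part is at least an integer $t\le k$ with probability
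$$\binom{k-t+w}w\Big/\binom{k+w}w\le\Big(\frac k{k+w}\Big)^t\le e^{-t/(1+3k/D)}.$$
So all parts are at most $t_0$ with probability at least $1/2$.

Consequently $|R_k\setminus R_{k-1}|\ge|\mathcal S_k|/4$ whenever $\min_iH_n(i)\ge t_0$. Now (3) gives a rule with $\mathbb P(M_a=k)\ge d/(8e(k+d))$. ∎

## 5. Proof of Theorem 3

Let $s(i)\in\{0,1\}^L$, with $L=\binom m2+m^2$, list the pairwise comparisons and the permutation matrix of ranking $i$. Condition on $\mathcal F$ and apply Proposition 6(b). We must bound $r(V)$ and $\Gamma_V(\mu)$, where $\mu$ is the conditional law of $S_{n-k}$.

Each coordinate of the subset sums of $r$ vectors in $\{-1,0,1\}^L$ takes at most $r+1$ values. Hence $2^{r(V)}\le(r(V)+1)^L$, and $r(V)=O(m^2\log m)$.

**Reduction to adjacent swaps.** Put $q=2\log D\ge2$, so that $|V|^{1/q}\le e$. Let $g=\mu^{1/q}$ and $\Delta(v)=\|g-g(\cdot+v)\|_{\ell^q}$. For $\alpha,\beta\ge0$ we have $(\alpha^q-\beta^q)_+\le q\alpha^{q-1}|\alpha-\beta|$. Since $\|g\|_q=1$, Hölder's inequality gives
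$$
\Gamma_V(\mu)\le q\Big(\sum_{v\in V}\Delta(v)^q\Big)^{1/q}\le eq\max_{v\in V}\Delta(v).
$$
The function $\Delta$ is subadditive, and any two rankings differ by at most $\binom m2$ adjacent swaps. Swapping $a,b$ in positions $l,l+1$ changes $s$ by a vector $w\ne0$ that depends only on $(a,b,l)$. Thus
$$\Gamma_V(\mu)\le eq\binom m2\max_w\Delta(w).\tag{4}$$

**One swap.** There are $2(m-2)!$ rankings with $\{a,b\}$ in positions $\{l,l+1\}$. Each vote in $J$ can be generated by choosing uniformly among them with probability $\kappa=2\theta/(m(m-1))$, and using a residual distribution otherwise. Reveal everything except the order of $a$ and $b$ in the votes of the first kind. This shows that $\mu$ is a mixture of translates of the laws of $w\cdot\mathrm{Bin}(R,1/2)$, with $R\sim\mathrm{Bin}(N,\kappa)$.

The function $x\mapsto|x^{1/q}-1|^q$ is convex, because its derivative $\operatorname{sgn}(x-1)|1-x^{-1/q}|^{q-1}$ is increasing. Its perspective $|x^{1/q}-y^{1/q}|^q$, which defines the Matusita divergence, is therefore jointly convex. Writing $b_r$ for the mass function of $\mathrm{Bin}(r,1/2)$, we obtain
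$$\Delta(w)^q\le\mathbb E\beta_R,\qquad\beta_r=\sum_j|b_r(j)^{1/q}-b_r(j-1)^{1/q}|^q.$$

With $z=2j/(r+1)-1$, we have $b_r(j)=(1-z)b_{r+1}(j)$ and $b_r(j-1)=(1+z)b_{r+1}(j)$. So
$$\beta_r=\mathbb E|(1+\xi)^{1/q}-(1-\xi)^{1/q}|^q,$$
where $\xi$ is the mean of $r+1$ independent random signs. The integrand is always at most $2$, and it is at most $(4|\xi|/q)^q$ when $|\xi|\le1/2$. Khintchine's inequality $\|\xi\|_q\le\sqrt{q/(r+1)}$ and Hoeffding's inequality give
$$\beta_r\le\Big(\frac{16}{q(r+1)}\Big)^{q/2}+4e^{-(r+1)/8}.$$

Put $\nu=N\kappa$. Since $\mathbb P(R<\nu/2)\le e^{-\nu/8}$ and $\beta_r\le2$,
$$\Delta(w)^q\le\Big(\frac{32}{q\nu}\Big)^{q/2}+6e^{-\nu/16}.$$
With $x=\nu/q$, inequality (4) now gives
$$\Gamma_V(\mu)\lesssim m^2\big(x^{-1/2}+qe^{-x/16}\big).$$
If $x\ge m^4$, then $x\ge q$, so $qe^{-x/16}\le xe^{-x/16}\lesssim x^{-1/2}$. If $x<m^4$, then $\Gamma_V\le1\le m^2x^{-1/2}$. In both cases
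$$\Gamma_V(\mu)\lesssim m^2\sqrt{q/\nu}\lesssim\sqrt{m^7\log m/(\theta N)}.$$
This proves the upper bound.

**Lower bound.** Apply (3) to positional tallies alone. By the Birkhoff–König theorem, the sums of $j$ permutation matrices are exactly the lattice points of the $j$-th dilate of the Birkhoff polytope. This is a lattice polytope of dimension $r=(m-1)^2$. Stanley's nonnegativity theorem [S] says that the lattice-point count of such a dilate has the form
$$|R_j|=\sum_{i=0}^rh_i^*\binom{j-i+r}r,\qquad h_i^*\ge0.$$
Comparing terms gives $|R_{k-1}|/|R_k|\le k/(k+r)$. So (3) yields a rule with $\mathbb P(\tau=k)\ge r/(e(k+r))$. ∎

## 6. Proof of Theorem 4

We follow the Gaussian picture of [MPR], while keeping track of lattice points. Constants may depend on $f$ and $p$, and we may assume $n$ is large. Let $E=\{z\in\mathbb R^D:\sum_iz_i=0\}$.

**Step 1: the winning regions near $np$.** For a sign vector $\sigma$, let $C_\sigma$ be its cell. Let $L_\sigma$ be the real span of the integer vectors orthogonal to every $u_l$ with $\sigma_l=0$. All integer points of $C_\sigma$ lie in $L_\sigma$.

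Call $\sigma$ *relevant* if $p$ lies in the closure of $C_\sigma\cap L_\sigma$. In that case $p\in L_\sigma$, so the coordinate sums of the integer points of $L_\sigma$ form a group $g_\sigma\mathbb Z$ with $g_\sigma\ge1$. Let $Q$ be the least common multiple of these $g_\sigma$. Fix the class of $n$ modulo $Q$, and define the polyhedral cones
$$
K_\sigma=\{z\in L_\sigma\cap E:\ \sigma_l\,u_l\cdot z\ge0\text{ whenever }u_l\cdot p=0\}.
$$
Let $K_a$ be the union of the $K_\sigma$ over relevant $\sigma$ with winner $a$ and $g_\sigma\mid n$.

We claim that there are $\eta,C_0>0$ such that:

1. if $h\in W_a$ and $|h-np|\le\eta n$, then $h-np\in K_a$;
2. if $z\in K_a$ and $|z|\le\eta n$, then $np+z$ is within distance $C_0$ of $W_a$.

For claim 1, take $\eta$ smaller than the distance from $p$ to every $C_\sigma\cap L_\sigma$ with $\sigma$ not relevant. Then the sign vector $\sigma$ of $h$ is relevant, $g_\sigma\mid n$, and $h-np\in K_\sigma$.

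For claim 2, let $z\in K_\sigma$, one of the cones forming $K_a$. Fix $x\in C_\sigma\cap L_\sigma$, and put $w=x-(\sum_ix_i)p\in L_\sigma\cap E$. Then $\sigma_lu_l\cdot w>0$ whenever $\sigma_l\ne0$ and $u_l\cdot p=0$.

The integer points of $L_\sigma$ with sum $n$ form a coset of a fixed full-rank lattice in $L_\sigma\cap E$. So one of them, $h$, lies within a bounded distance of $np+z+tw$, with the bound independent of $t$. For a large constant $t$, this $h$ has sign $\sigma_l$ for every $l$ with $u_l\cdot p=0$. For the other $l$, relevance gives $\sigma_l=\operatorname{sgn}(u_l\cdot p)$. So for small $\eta$ and large $n$, the point $h$ has these signs too, and has positive coordinates. Thus $h\in W_a$, proving claim 2.

Each $K_a$ is nonempty, by claim 1 and the assumption on winning probabilities. In particular $0\in K_a$.

Two distinct relevant sign vectors $\sigma,\sigma'$ differ at some $l$ with $u_l\cdot p=0$, and then $K_\sigma\cap K_{\sigma'}\subseteq u_l^\perp$. Such a $u_l$ does not vanish on $E$. So $K_a\cap K_b$ is a null subset of $E$ when $a\ne b$.

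Suppose finally that a relevant cell $C_\sigma$ lies in the closure of an open cell $C_{\sigma'}$ with the same winner. Then $\sigma'$ is relevant, $g_{\sigma'}=1$, and $K_\sigma\subseteq K_{\sigma'}$. Under the last hypothesis of the theorem, $K_a$ is therefore independent of $n$, and we may take $Q=1$.

**Step 2: a continuous problem.** For the $M$-variables, put $N=n$ and $\Pi=\{z\in E:\|z\|_1\le2\}$. For the $T$-variables at budget $k$, put $N=n-k$ and $\Pi=\operatorname{conv}\{e_i-p\}$. In both cases $\Pi$ is a polytope with $0$ in its interior relative to $E$. With $Y=H_N-Np$, the reachable histograms are exactly those in $np+Y+k\Pi$.

Define
$$\psi_a(z)=\min\{c\ge0:(z+c\Pi)\cap K_a\ne\emptyset\}.$$
This function is Lipschitz and positively homogeneous. For $\tau=\overline M,\overline T$, let $\psi$ be the second smallest of the $\psi_a$. For $\tau=\underline M,\underline T$, let $\psi$ be the largest. In each case $\tau$ is the same order statistic of the $M_a$ or the $T_a$.

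Choose $C_1$ so that $C_1\Pi$ contains the ball of radius $C_0$ in $E$. For a small $\eta'\in(0,1/2)$, claims 1 and 2 show that whenever $k\le\eta'n$ and $|Y|\le\eta'n$,
$$\psi(Y)\le k-C_1\ \Longrightarrow\ \tau\le k\ \Longrightarrow\ \psi(Y)\le k.\tag{5}$$

Let $Z$ be a centered Gaussian vector with covariance $\operatorname{diag}(p)-pp^T$, which is nondegenerate on $E$. Set $G(c)=\mathbb P(\psi(Z)\le c)$. By Step 1, $\psi(Z)>0$ almost surely. Hence $G(0)=0$, and clearly $G(c)\to1$. From now on use linear coordinates on $E$ in which $Z$ is standard.

**Step 3: $G$ on $[0,\infty)$ extends to an entire function.** The set $\{\psi_a\le1\}=K_a-\Pi$ is a finite union of polyhedra. Hence so is $\{\psi\le1\}$, and $\{\psi\le c\}=c\{\psi\le1\}$ for $c>0$.

Write $\Phi_j$ and $\varphi_j$ for the standard Gaussian measure and density on $\mathbb R^j$. By inclusion–exclusion, it suffices to show that $c\mapsto\Phi_j(cP)$, for $c>0$, extends to an entire function for every polyhedron $P\subseteq\mathbb R^j$.

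Use induction on $j$. The claim is trivial if $j=0$ or if $P$ has empty interior. Otherwise, let each facet $F$ have outer unit normal $\nu_F$ and lie in $\{\nu_F\cdot x=b_F\}$. Differentiate $\Phi_j(cP)=c^j\int_P\varphi_j(cx)\,dx$ and apply the divergence theorem:
$$
\frac{d}{dc}\Phi_j(cP)=\frac1c\int_{cP}\operatorname{div}(x\varphi_j(x))\,dx=\sum_Fb_F\,\varphi_1(cb_F)\,\Phi_{j-1}\big(c(F-b_F\nu_F)\big).
$$
Each $F-b_F\nu_F$ is a polyhedron in $\nu_F^\perp$. By induction the right side extends to an entire function, and so does its primitive.

**Step 4: the derivative.** Write $\psi(Z)=|Z|\alpha$, where $\alpha=\psi(Z/|Z|)$. The variable $\alpha$ is bounded, almost surely positive, and independent of $|Z|$. Let $\chi$ be the density of $|Z|$. Then
$$cG'(c)=\mathbb E\big[(c/\alpha)\,\chi(c/\alpha)\big]>0.$$
By Stirling's inequality for Euler's gamma function,
$$\sup_xx\chi(x)=\frac{2(d/2)^{d/2}e^{-d/2}}{\Gamma(d/2)}\le\sqrt{d/\pi}.$$
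This gives the stated bound on $cG'(c)$. Since $\alpha$ and $x^2\chi(x)$ are bounded, we also have $G'(c)\le C/c^2$. Together with Step 3, this shows that the distribution function $G$ is Lipschitz.

**Step 5: the rate.** We use the Berry–Esseen theorem for convex sets [B]. For $N$ i.i.d. centered vectors with nondegenerate covariance and finite third moment, it says that the Gaussian approximation to their sum has error $O(N^{-1/2})$, uniformly over convex sets. By inclusion–exclusion,
$$\mathbb P(\psi(Y)\le x)=\mathbb P(\psi(Z)\le x/\sqrt N)+O(N^{-1/2})$$
uniformly in $x$. Chebyshev's inequality gives $\mathbb P(|Y|>\eta'n)=O(1/n)$. So (5) and the Lipschitz property give
$$\mathbb P(\tau\le k)=G(k/\sqrt N)+O(n^{-1/2})\qquad(0\le k\le\eta'n).$$
When $N=n-k$ and $k\ge1$, the bound $G'(c)\le C/c^2$ gives
$$0\le G(k/\sqrt N)-G(k/\sqrt n)\le C\,\frac{\sqrt n-\sqrt{n-k}}k\le \frac C{\sqrt n}.$$
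For $k>\eta'n$, use monotonicity and $1-G(c)\le C/c$. Rounding $c\sqrt n$ to an integer costs a further $O(n^{-1/2})$. This proves the uniform estimate.

Finally, $\mathbb P(\tau\le\sqrt n)\to G(1)>0$, so the integer-valued variable $\tau$ has an atom of size $\Omega(n^{-1/2})$. No continuous function can then approximate its distribution function within $o(n^{-1/2})$. ∎

## 7. Three examples

**Theorem 1 needs anonymity.** Assume IC, fix $m$ and $c>0$, and put $k=\lfloor c\sqrt n\rfloor$. If voter $n-k+1$ is a dictator, then $\overline T=k$ always.

For $\overline M$, let $f_0$ be plurality with lexicographic tie-breaking. By Theorem 4, its margin exceeds $k$ with probability bounded away from zero. Let $b$ be the size of a Hamming ball of radius $k$ in the space of ordered profiles. Choose a random set $A$ of profiles with density $1/b$, and put $f=f_0+\mathbf 1_A \pmod m$.

The outer sphere of such a ball has $(1-o(1))b$ points. By (3), each profile with $f_0$-margin greater than $k$ has $f$-margin exactly $k$ with probability at least $1/e-o(1)$. By Markov's inequality, $A$ has measure at most $b^{-1/2}$ with probability $1-o(1)$. So there are rules for which each candidate wins with probability $1/m+o(1)$, and yet $\liminf_n\mathbb P(\overline M=k)>0$.

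**Anonymous limit curves need not be $C^1$.** Take $m=2$ and IC. Let the winner be determined by the parity of $\lfloor(H_n(1)-n/2)/\sqrt n\rfloor$. Then $\overline M/\sqrt n$ converges in law to the distance from an $N(0,1/4)$ variable to $\mathbb Z$. Its density is bounded away from zero on $(0,1/2)$ and vanishes beyond $1/2$.

**Theorem 4 needs residue classes.** Take $m=3$ and IC. Elect candidate $3$ if exactly half the voters prefer $1$ to $2$. Otherwise use plurality with lexicographic tie-breaking. This is a GSR. Each candidate wins with positive probability for every $n$, and with probability tending to $1/3$. So all the assumptions of [MPR] hold.

For odd $n$ the rule is plurality, and $K_a$ is the closed cone on which $a$ has the largest plurality score. For even $n$, each $K_a$ still contains that cone. In addition, $K_3$ contains the ray through $z=e_{123}-e_{312}$, since this direction preserves the tie between $1$ and $2$. The plurality scores of $z$ are $(1,0,-1)$.

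For $\tau=\overline M$ and any even residue class, it follows that $\psi^{\rm even}\le\psi^{\rm odd}$ everywhere, and that $\psi^{\rm even}(z)=0<\psi^{\rm odd}(z)$. By homogeneity and continuity, $\{\psi^{\rm even}<c<\psi^{\rm odd}\}$ is a nonempty open set for every $c>0$. Hence $G^{\rm even}(c)>G^{\rm odd}(c)$, and $\overline q_n(c)$ does not converge for any $c>0$.
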